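\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cl}{\mathcal{C}}

\begin{document}
\title{Frozen cavities and replica sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the point-to-set correlation function of a frozen cavity is reproduced by the effective overlap field theory with a replica-symmetric linear source outside the cavity.
Above a finite source strength, the two agree up to a logarithmic shift of the radius, for lattice spins and for continuum liquids with finite-range interactions.
For an arbitrarily weak source in $d$ dimensions, the frozen-cavity length is at most of the order of the $d$-th power of the field-theoretic one.
Both the logarithm and the exponent are optimal, whereas the threshold constraint proposed earlier can reverse the sign of the correlation.
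\end{abstract}
\maketitle

A liquid cooled toward its glass transition slows down by many orders of magnitude while its pair correlations barely change.
The static scale thought to accompany this slowdown is the point-to-set length~\cite{BB,MS}, which is defined and measured~\cite{BBCGV,BCY} by freezing all particles outside a cavity.
Theories of this length are instead written in terms of overlap fields~\cite{DSW,F,FM,BCTT}.
Yaida joined the two descriptions by replacing the frozen exterior with a lower bound on local overlaps, and he expressed the resulting soft correlation function in an effective field theory~\cite{Y}.
Whether the soft function tracks the original one was left unproved.
Such boundaries have been compared numerically~\cite{CGV}, but on trees a blurred boundary can lose correlations that a sharp one retains~\cite{JM}.
Here we prove that the overlap field theory encodes the frozen cavity itself.

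The argument has three parts.
First, we soften the boundary in a way that treats all replicas alike, which adds a linear source to the effective Hamiltonian [Eq.~(\ref{EFT})].
Next, we show that a source of finite strength reproduces the frozen cavity up to a logarithmic shift of its radius [Eq.~(\ref{main})].
Finally, we bound what an arbitrarily weak source can miss [Eq.~(\ref{weak})].
No metastable state, saddle point or continuation in the replica number enters the proofs.
The closest rigorous work is by Zhang and Gopalakrishnan~\cite{ZG}, who showed that Gibbs states of finite-state spins remain approximately Markov under weak noise.
The spin case of Eq.~(\ref{main}) is a variant of their result, with an explicit threshold.
The case of continuum liquids, the weak-source bound and the optimality statements are, to our knowledge, new.

Let us fix the setting.
Space is divided into unit cells $c\in\mathbb{Z}^d$, and $X_c$ denotes the content of a cell in a configuration $X$.
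Distances are measured in the maximum norm, and the cavity is $\Lambda_r=\{|c|\le r\}$.
Two cells are adjacent if their distance is at most the interaction range $r_0$, so each has $\Delta=(2r_0+1)^d-1$ neighbors.
The local overlap is a scalar product,
\be\label{overlap}
\hat q(c;X,X')=\Phi_c(X)\cdot\Phi_c(X'),
\ee
where $\Phi_c(X)$ depends only on $X_c$ and lies in a separable Hilbert space.
We consider any Gibbs state $\mu$ of either of the following kinds.

\emph{Spins.}
Each cell has at most $k$ states, which $\Phi_c$ maps to unit vectors at mutual distance at least $D>0$.
The Boltzmann weight is a product of arbitrary nonnegative factors, each involving mutually adjacent cells.
Hard constraints are allowed.

\emph{Particles.}
The ensemble is grand canonical, with activity $z$.
The pair potential $v\ge-v_0$, with $v_0\ge0$, is translation invariant and acts only within a cell or between adjacent cells, and $e^{-\beta v}$ is continuous almost everywhere.
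The $n$-point densities obey $\rho_n\le\zeta^n$ for some $\zeta$~\cite{ruellenote}.
The overlap is $\sum_{x\in X_c}\sum_{y\in X'_c}w(x,y)$, where $w\ge0$ is a continuous, translation-invariant, strictly positive-definite kernel with $w(x,x)=1$, such as a Gaussian~\cite{details}.
This class includes hard spheres and truncated soft-sphere and Lennard-Jones liquids.

In both cases $K\equiv\sup_c(\E\|\Phi_c\|^4)^{1/2}$ is finite.
In the original thought experiment~\cite{BB}, we draw $X_1$ from $\mu$, freeze its exterior part $X_1^{\rm out}$, and reequilibrate the cavity to get $X_2$.
The two interiors are conditionally independent, so the hard point-to-set function is
\be\label{hard}
G(r)\equiv\E\,\hat q(0;X_1,X_2)=\E\big\|\E[\Phi_0\,|\,X_1^{\rm out}]\big\|^2 .
\ee
Such an expression can only grow when we condition on more data, and its increment is the mean squared change of the conditional expectation.
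We use this fact repeatedly.
For instance, it shows that $G$ is nonincreasing in $r$.

We now blur the exterior instead of freezing it.
In each cell outside the cavity we record
\be\label{channel}
Y_c=\sqrt\lambda\,\Phi_c(X_1)+W_c ,
\ee
where the $W_c$ are independent standard white noises.
We then draw $X_2$ from $\mu$ conditioned on $Y$, and define
\be\label{soft}
G_\lambda(r)\equiv\E\,\hat q(0;X_1,X_2)=\E\big\|\E[\Phi_0\,|\,Y]\big\|^2 .
\ee
Since $Y$ is obtained from $X_1^{\rm out}$ by adding noise, $G_\lambda(r)\le G(r)$, and likewise $G_\lambda$ is nondecreasing in $\lambda$.
Given $Y$, the configurations $X_1$ and $X_2$ are independent and identically distributed.
In particular, $(X_2,Y)$ has the same law as $(X_1,Y)$.
This is the Nishimori symmetry of Bayesian inference~\cite{ZK}, which a constraint on the overlap with $X_1$ alone does not possess.

The passage to a field theory is the standard Gaussian average~\cite{ZK}.
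Let the recorded cells form a finite set $\mathcal O$; the whole exterior is recovered as $\mathcal O$ grows, by martingale convergence.
Conditioning on $Y$ reweights $\mu$ by
\be\label{like}
\mathcal L(X)=\exp\sum_{c\in\mathcal O}\Big[\sqrt\lambda\,Y_c\cdot\Phi_c(X)-\frac\lambda2\|\Phi_c(X)\|^2\Big].
\ee
Write $\langle\cdot\rangle$ for the reweighted average, $\mathcal Z=\int d\mu\,\mathcal L$, and $\E_0$ for the average over pure noise $Y$.
For $n$ replicas, $\E_0\prod_a\mathcal L(X_a)=\exp[\lambda\sum_{c\in\mathcal O}\sum_{a<b}\hat q(c;X_a,X_b)]$.
Following Ref.~\cite{Y}, let $e^{-\beta\mathcal H_n[q]}$ be the joint law of the overlap fields $q_{ab}(c)$ of $n$ independent samples from $\mu$.
Then, for integer $n\ge2$,
\begin{align}\label{EFT}
\E_0\big[\mathcal Z^n\|\langle\Phi_0\rangle\|^2\big]&=\int[\mathcal Dq]\,e^{-\beta\mathcal H_n[q]}\,q_{12}(0)\nonumber\\
&\quad\times\exp\Big[\lambda\sum_{c\in\mathcal O}\sum_{a<b}q_{ab}(c)\Big].
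\end{align}
The left side is defined for real $n$ and equals $G_\lambda$ at $n=1$, because $\mathcal Z$ is the density of $Y$ relative to pure noise.
Thus $G_\lambda$ is the replica limit of the overlap theory with a uniform source outside the cavity.
The Appendix gives an exact formula for $G_\lambda$ that needs only integer $n$ [Eq.~(\ref{integer})].

Our main result is the following.
\emph{There is a finite $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and all integers $r\ge0$ and $\ell\ge1$,}
\be\label{main}
G(r+r_0\ell)-2K\sqrt{S_r}\,e^{-\ell}\le G_\lambda(r)\le G(r),
\ee
\emph{where $S_r=|\Lambda_{r+r_0}\setminus\Lambda_r|$.
For spins one may take}
\be\label{threshold}
\lambda_0=\frac{8}{D^2}\big[4+\ln(2k\Delta^2)\big],
\ee
\emph{whatever the Hamiltonian and temperature.
For particles with given $v$ and $w$, a single $\lambda_0$ serves all states with $\beta\le\beta_{\max}$ and a given bound $\zeta$.}
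The threshold therefore stays finite even if the point-to-set length diverges at a positive temperature.

To translate this into lengths, let $\xi(q)$ and $\xi_\lambda(q)$ be the smallest radii at which $G$ and $G_\lambda$ are at most $q$.
Then $\xi_\lambda(q)\le\xi(q)$ and, for $0<\epsilon<1$,
\be\label{lengths}
\xi(q+\epsilon)\le\xi_\lambda(q)+C\ln\frac{2+\xi_\lambda(q)}{\epsilon},
\ee
with $C$ depending only on $d$, $r_0$ and $K$.
Up to this arbitrarily small change of level, a large point-to-set length is reproduced together with its prefactor.

We prove Eq.~(\ref{main}) with $\Phi_0$ replaced by any vector observable $\Psi$ of the cavity, and $K$ by $(\E\|\Psi\|^4)^{1/2}$.
Taking tensor powers of $\Phi_0$ then covers every moment of the overlap, including those that enter the point-to-set susceptibility~\cite{BCY}.
Only the cells of $\Lambda_{R+r_0}\setminus\Lambda_r$, with $R=r+r_0\ell$, need to be recorded.

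Write $X=X_1$ and $X'=X_2$.
Let $m=\E[\Psi(X)|Y]$, and let $m_R$ be the expectation of $\Psi(X)$ given both $Y$ and the part of $X$ outside $\Lambda_R$.
Then $G(R)\le\E\|m_R\|^2$.
Since $X'$ is independent of $X$ given $Y$, we have $\E[\Psi(X')\cdot m_R]=\E\|m\|^2=G_\lambda(r)$.
Hence
\be\label{diff}
G(R)-G_\lambda(r)\le\E\big[\big(\Psi(X)-\Psi(X')\big)\cdot m_R\big].
\ee
We shall construct a random set of cells $\cl\supset\Lambda_r$ with the following property.
On the event $\cl\subset\Lambda_R$, exchanging $X$ and $X'$ on $\cl$ preserves both $\cl$ and the joint law.
This exchange leaves $m_R$ unchanged and reverses the sign of $\Psi(X)-\Psi(X')$, so the event contributes nothing to Eq.~(\ref{diff}).
H\"older's inequality gives
\be\label{holder}
G(R)-G_\lambda(r)\le2K\,\Pb(\cl\not\subset\Lambda_R)^{1/2}.
\ee

To construct $\cl$, condition on $Y$ and on both configurations outside $\Lambda_R$.
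Inside, they are independent, each with its Boltzmann weight times the factors of Eq.~(\ref{like}).
Single-cell factors are common to the two replicas and are unaffected by any exchange.

For spins we use disagreement clusters~\cite{vdB}.
Let $\cl$ consist of $\Lambda_r$ and all cells reached from it through adjacent cells where $X_c\ne X'_c$.
If an interaction involves a cell of $\cl$, the replicas agree on all its cells outside $\cl$.
The exchange thus interchanges its two Boltzmann factors and preserves their product.

For particles the replicas differ in essentially every occupied cell, and we use cluster swapping~\cite{Sheffield} instead.
For each bond between adjacent cells $c$ and $c'$, at least one of them in $\Lambda_R$, let $f$ be the Boltzmann factor of the interaction between the two cells, and put
\begin{align}
F&=f(X_c,X_{c'})\,f(X'_c,X'_{c'}),\nonumber\\
\tilde F&=f(X'_c,X_{c'})\,f(X_c,X'_{c'}).
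\end{align}
Declare the bonds open, independently, with probability $(1-\tilde F/F)_+$.
In the joint law, an open bond then carries the weight $(F-\tilde F)_+$ and a closed one $\min(F,\tilde F)$.
Exchanging both ends of a bond preserves $F$ and $\tilde F$, while exchanging one end interchanges them.
The required property follows if $\cl$ consists of $\Lambda_r$ and all cells joined to it by open bonds.

It remains to show that $\cl$ rarely escapes.
An escape requires a self-avoiding chain of $\ell+1$ recorded cells that starts next to $\Lambda_r$ and consists of disagreements (spins) or is linked by open bonds (particles).
There are at most $S_r\Delta^\ell$ chains.
It suffices to bound the probability of each by $(e^2\Delta)^{-\ell}$, since then $\Pb(\cl\not\subset\Lambda_R)\le S_re^{-2\ell}$ and Eq.~(\ref{holder}) yields Eq.~(\ref{main}).

For spins, read off from each $Y_c$ the state whose vector is nearest to $Y_c/\sqrt\lambda$.
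Given $X$, the readings err independently, each with probability at most $p=\frac k2e^{-\lambda D^2/8}$.
Thus $j$ given cells of $X$ are all misread with probability at most $p^j$.
By the Nishimori symmetry the same holds for $X'$, no matter how strong the interactions are.
Wherever the replicas disagree, at least one of them is misread.
One replica is therefore misread on at least half of the chain, as in threshold proofs for error-correcting codes~\cite{DKLP}.
Summing over which replica is misread in each cell, we bound the probability by $(2\sqrt p)^{\ell+1}$.
Equation~(\ref{threshold}) ensures $2\sqrt p\le(e^2\Delta)^{-1}$.
The corresponding estimate for particles, Eq.~(\ref{peierls}) of the Appendix, completes the proof.

Let us turn to weak sources.
Suppose that $\mu$ is translation invariant, or periodic with $G$ and $G_\lambda$ averaged over the cavity center.
\emph{For every $\lambda>0$, $0<t\le\lambda$, $r\ge0$ and $R\ge1$,}
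\be\label{weak}
G(R)\le G_\lambda(r)+4K^{3/2}\sqrt{t|\Lambda_r|}+\frac{4dr_0A}{tR},
\ee
\emph{where $A=\ln k$ for spins and $A=1+\zeta\ln_+z+\beta v_0(\Delta+1)\zeta^2$ for particles.}
Taking $R\to\infty$, $t\to0$ and $r\to\infty$ in that order gives $G_\lambda(\infty)=G(\infty)$.
Any source, however weak, thus detects long-range amorphous order with its full amplitude.
Choosing $t=\min\{\lambda,\epsilon^2/(64K^3|\Lambda_r|)\}$ gives
\be\label{weaklengths}
\xi(q+\epsilon)\le C_\epsilon\max\big\{\lambda^{-1},\,[2\xi_\lambda(q)+1]^d\big\},
\ee
where $C_\epsilon$ depends only on $\epsilon$, $d$, $r_0$, $K$ and $A$.

For the proof, let $Q(t)$ be the overlap of Eq.~(\ref{soft}) when all cells, including the cavity, are recorded with strength $t$.
We first compare $Q$ with $G$, adapting an argument of El Alaoui and Montanari~\cite{EM}.
Take a cube $\Lambda$ of side $2L+1$, and let $X^{\rm out}$ be the configuration outside it.
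Their mutual information obeys an area law~\cite{WVHC}, derived in the Appendix:
\be\label{area}
I(X_\Lambda;X^{\rm out})\le\frac{2dr_0A}{2L+1}\,|\Lambda| .
\ee
Let $U_c$ be a finite-dimensional projection of $\Phi_c$, and let $Y^s=\sqrt s\,U+W$ on $\Lambda$.
The identity of Ref.~\cite{GSV}, valid whenever $U$ has a finite second moment, reads $\partial_sI(U;Y^s)=\frac12\E\|U-\E[U|Y^s]\|^2$.
Apply it with and without conditioning on $X^{\rm out}$, and use $I(U;Y^t)-I(U;Y^t|X^{\rm out})=I(X^{\rm out};Y^t)$.
This gives
\begin{align}
\frac12\int_0^t\!ds\sum_{c\in\Lambda}&\E\Big[\big\|\E[U_c|Y^s,X^{\rm out}]\big\|^2-\big\|\E[U_c|Y^s]\big\|^2\Big]\nonumber\\
&=I(X^{\rm out};Y^t)\le I(X_\Lambda;X^{\rm out}).
\end{align}
The cube lies within distance $2L$ of each of its cells.
On removing the projection and averaging over translates of $\Lambda$, the first term is therefore at least $G(2L)$ per cell, and the second is at most $Q(t)$.
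With $L=\lfloor R/2\rfloor$ we obtain
\be\label{half1}
G(R)\le Q(t)+\frac{4dr_0A}{tR}.
\ee

Next we erase the record inside $\Lambda_r$.
Let $P$ and $P'$ be the conditional laws of the central cell before and after the erasure, and let $h^2=\int(\sqrt{dP}-\sqrt{dP'})^2$.
This quantity is bounded by $2$ and by the relative entropy of $P$ with respect to $P'$.
The mean of that entropy is at most the information carried by the erased record, which is at most $\frac t2\sum_{c\in\Lambda_r}\E\|\Phi_c\|^2$.
Hence $\E h^4\le tK|\Lambda_r|$.
The Cauchy--Schwarz inequality bounds the squared change in the mean of $\Phi_0$ by $2h^2\int\|\Phi_0\|^2(dP+dP')$.
A second application gives
\be\label{half2}
Q(t)-G_t(r)\le4K(\E h^4)^{1/2}\le4K^{3/2}\sqrt{t|\Lambda_r|}.
\ee
Since $G_t\le G_\lambda$, Eqs.~(\ref{half1}) and (\ref{half2}) prove Eq.~(\ref{weak}).

Three spin models in $d\ge2$, solved in the Appendix, mark the limits of these results.
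The first, which is inhomogeneous, shows that the shift in Eq.~(\ref{main}) must be of order $\ln r$ at every fixed $\lambda$.
The second is a family of periodic models with fixed $k$ and $r_0$ in which, for small fixed $\lambda$, the soft length is at most $B$ while the hard length is at least of order $B^d/\ln B$, with $B\to\infty$.
So the threshold $\lambda_0$ cannot be dropped, and the exponent in Eq.~(\ref{weaklengths}) cannot be lowered.
The third concerns the soft function $G_{\rm step}$ of Ref.~\cite{Y}, in which $X_2$ is drawn from $\mu$ subject to $\hat q(c;X_1,X_2)>q_{\rm th}$ in every exterior cell.
For thresholds arbitrarily close to one there is a decorated Ising model in which
\be\label{mirror}
G_{\rm step}(r)=1-G(r+1)
\ee
for every even $r$, while $G$ is close to one at all radii.
The form of the soft constraint therefore matters.

We have shown that a replica-symmetric source turns the overlap field theory into a controlled representation of the frozen cavity.
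Evaluating that theory by instantons~\cite{DSW,F,Y} remains an approximation, which we have not justified here.
Equation~(\ref{lengths}) guarantees, however, that a reliable calculation of the crossover radius at $\lambda\ge\lambda_0$ yields the point-to-set length of Ref.~\cite{BB}.
It would be useful to find an explicit $\lambda_0$ for model liquids, and to treat untruncated potentials and cavities with a fixed particle number.
We also do not know whether the exponent $d$ is attained by one translation-invariant Hamiltonian as it is cooled.

\appendix
\section{APPENDIX}

\emph{Chains of open bonds.}
Let $\nu=\sum_n(\zeta^n/n!)\,dx_1\cdots dx_n$ be a measure on the contents of one cell; its total mass is $e^\zeta$.
The probability density for finding exactly $n$ particles at given points of a region is at most $\rho_n$.
Hence the law of any finite set of cells is bounded by the product of copies of $\nu$.
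As $\|\Phi_c\|$ is at most the particle number, this also bounds $K$.

Measure the distance between two contents of a cell by $\|\Phi_c(X)-\Phi_c(X')\|$.
Convergence in this distance implies that the particle number is eventually constant and that the particles converge.
Indeed, $\|\Phi_c\|^2$ is at least the particle number, so any subsequence has a further subsequence whose particles converge in the closed cell.
Its limit has the limiting value of $\Phi_c$, which determines it because $w$ is strictly positive definite.
It follows that $f$ is continuous in this distance at $\nu\otimes\nu$-almost every point.

Set $\alpha=(2e^2\Delta)^{-4}$.
Call a pair $(X_c,X_{c'})$ stable if moving each member by less than $\delta$ leaves $f$ at least $1-\alpha$ times its value.
Every continuity point is stable for small enough $\delta$, and so is every point with $f=0$.
We can therefore fix $\delta$ such that the unstable pairs have measure at most $\alpha/2$, for each of the $\Delta$ bond directions.
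Stability at $\beta_{\max}$ implies stability at all smaller $\beta$.

Call a cell misread if $\|\Pi Y_c/\sqrt\lambda-\Phi_c\|\ge\delta/2$, where $\Pi$ is a finite-dimensional projection.
This requires $\|(1-\Pi)\Phi_c\|\ge\delta/4$ or $\|\Pi W_c\|\ge\sqrt\lambda\,\delta/4$.
Choose first $\Pi$ and then $\lambda_0$ so large that, for $\lambda\ge\lambda_0$, the union of these events has measure at most $\alpha e^{-\zeta}/4$ under $\nu$ times the noise law.

Call a bond bad for $X$ if its pair is unstable or one of its cells is misread.
This event has measure at most $\alpha/2+2e^\zeta\alpha e^{-\zeta}/4=\alpha$.
By the product bound, $j$ given disjoint bonds are all bad for $X$ with probability at most $\alpha^j$.
By the Nishimori symmetry, the same holds for $X'$.
If a bond is bad for neither, the replicas are less than $\delta$ apart in both its cells.
Then $\tilde F\ge(1-\alpha)^2F$, and the bond is open with probability at most $2\alpha$.

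Now take $j$ disjoint bonds.
Specify $j_1$ of them to be bad for $X$, another $j_2$ to be bad for $X'$, and the remaining $j_3$ to be open but bad for neither.
This has probability at most $\alpha^{\max(j_1,j_2)}(2\alpha)^{j_3}\le\alpha^{(j_1+j_2)/2}(2\alpha)^{j_3}$.
Summing over specifications, all $j$ bonds are open with probability at most $(2\sqrt\alpha+2\alpha)^j\le(4\sqrt\alpha)^j$.
A chain of $\ell$ bonds contains $\lceil\ell/2\rceil$ disjoint ones, so
\be\label{peierls}
\Pb(\text{chain open})\le(4\sqrt\alpha)^{\ell/2}=(e^2\Delta)^{-\ell}.
\ee

\emph{Area law.}
Let $\partial$ be the outermost $r_0$ layers of $\Lambda$, so that $|\partial|\le2dr_0|\Lambda|/(2L+1)$.
By the Markov property, $I(X_\Lambda;X^{\rm out})=I(X_\partial;X^{\rm out})$.
For spins this is at most $|\partial|\ln k$.
For particles it is at most the mean relative entropy of the law of $X_\partial$, given all other cells, with respect to a unit Poisson process.
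The relative density is $e^{|\partial|}z^{N_\partial}e^{-\beta H_\partial}/Z_\partial$, where $H_\partial$ is the energy of all pairs meeting $\partial$, and $Z_\partial\ge1$ because the empty configuration contributes one.
Since $\E N_\partial\le\zeta|\partial|$ and $-\E H_\partial\le v_0(\Delta+1)\zeta^2|\partial|$, the mean logarithm is at most $A|\partial|$.
This proves Eq.~(\ref{area}).

\emph{Integer replicas.}
Draw $X_1,\dots,X_n$ independently from $\mu$, generate $Y$ from $X_1$, and set $g_b=\ln\mathcal L(X_b)$.
Given the overlaps, including the diagonal ones, the $g_b$ are Gaussian with means $\lambda\sum_{c\in\mathcal O}[q_{1b}(c)-q_{bb}(c)/2]$ and covariances $\lambda\sum_{c\in\mathcal O}q_{bb'}(c)$.
Then
\be\label{integer}
G_\lambda(r)=\lim_{n\to\infty}\E\,\frac{\sum_{b=1}^ne^{g_b}q_{1b}(0)}{\sum_{b=1}^ne^{g_b}} .
\ee
To see this, write the ratio as $\Phi_0(X_1)\cdot V_n$, where $V_n$ is the weighted mean of the $\Phi_0(X_b)$.
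By the law of large numbers, $V_n\to\langle\Phi_0\rangle$ almost surely.
Moreover, $V_n$ is the expectation of $\Phi_0(X_1)$ given $Y$ and the unordered list of replicas.
Thus $\E\|V_n\|^4\le K^2$, and the convergence holds in mean square.
Equation~(\ref{integer}) applies even to soft cores for which both sides of Eq.~(\ref{EFT}) are infinite.

\emph{The logarithm is needed.}
Take spins $\pm1$, with overlap one for equal spins and zero otherwise, and $r_0=1$.
In a coordinate plane, for each $0\le j\le r$, constrain the cells $(i,j)$ with $r<i\le r+\ell+1$ to share a value $\tau_j$.
Constrain the cell $(r,j)$ to equal $\tau_j\tau_{j+1}\cdots\tau_r$, and the cells $(i,0)$ with $0\le i<r$ to equal the cell $(r,0)$.
All these rules can be imposed among adjacent cells, and all other spins are free.
The $\tau_j$ are independent and unbiased, and the central spin is their product.
Every string reaches outside $\Lambda_{r+\ell}$, so $G(r+\ell)=1$.

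The two laws of the record of a string have relative entropy $\lambda(\ell+1)$.
Any guess of $\tau_j$ therefore errs with probability at least $\frac14e^{-\lambda(\ell+1)}$~\cite{BH}, which is also a lower bound on $1-\E(\E[\tau_j|Y])^2$.
By independence,
\be
G_\lambda(r)\le\frac12+\frac12\Big[1-\frac14e^{-\lambda(\ell+1)}\Big]^{r+1}.
\ee
This tends to $1/2$ as $r\to\infty$ if $\ell+1\le(\ln r)/(2\lambda)$.

\emph{The exponent $d$ is optimal.}
Give each cell $c$ three variables $\pm1$: a spin $\sigma_c$, and two links pointing to $c+e_1$ and $c+e_2$.
The overlap is one if all three agree and zero otherwise, so $k=8$.
For a large integer $u$, put $B=u2^{\lfloor u/2d\rfloor}$ and $L=B^d/u$.
Tile space by blocks of side $B$, and constrain $\sigma$ to be constant on each.
Split each row of blocks along $e_1$ into $B^{d-1}/u$ parallel lanes, of width $u$ along $e_2$ and width one in the other transverse directions.
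Assign the lanes cyclically to successive blocks.
Each block then owns a wire: the $u\times L$ stretch of its lane that begins at the first layer of the block.

The links of a wire are those joining its cells, together with the $u$ dangling links that leave its last layer along $e_1$.
At each cell of a wire, require the product of the incident links of that wire to be $+1$.
The exception is one cell of the first layer, the port, where the product must equal the owner's $\sigma$.
All other links are free.
These rules have range $r_0=1$, and the Gibbs state is uniform on their solutions, independently for different owners.

Multiplying the constraints of a wire shows that $\sigma$ equals the product of its dangling links.
For $R<L-B$ the frozen exterior thus determines $\sigma_0$, leaving at most four states for the central cell.
Hence $G(R)\ge1/4$.

For small enough $\lambda$, the eight Gaussian laws of $Y_c$ share a common component of mass $35/36$.
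The record $Y$ can then be generated from one in which each exterior cell is revealed independently with probability $1/36$ and is otherwise hidden.
It suffices to bound the overlap given this richer record.
Take $r=B$, so that the cavity contains the central block.
Suppose that the hidden links of its wire contain a path from the first layer through a dangling link, and extend this path to the port within the first layer.
Flipping the path together with the block's $\sigma$ preserves the constraints and the record.
Unless the central cell is on the rim of a wire, which happens for a fraction at most $4/u$ of centers, two plaquette flips also reverse each of its links separately.
Its eight states are then equally likely.

If there is no such path, a dual path crosses the wire through $j\ge u$ revealed links, which belong to at least $j/2$ cells.
This has probability at most $L\sum_{j\ge u}3^j36^{-j/2}=2L2^{-u}$.
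Since $L\le u^{d-1}2^{u/2}$,
\be
G_\lambda(B)\le\frac18+\frac4u+2L2^{-u}\longrightarrow\frac18 .
\ee
For $1/8<q<q+\epsilon<1/4$ and large $u$, we conclude that $\xi_\lambda(q)\le B$ while $\xi(q+\epsilon)\ge L-B$, which is of order $B^d/\ln B$.

\emph{The step constraint can fail.}
Let each cell contain sites $0,\dots,N$, and let the overlap be the fraction of sites that agree.
Cells with only even coordinates are vertices, and carry a spin $s=\pm1$ written on all their sites.
Cells with exactly one odd coordinate are edges, and all other cells are inert.
If the two vertices next to an edge differ, the edge takes one of $N$ states $(i)$, each of weight $\sqrt N$; such a state has the symbol $i\in\{1,\dots,N\}$ on site $0$ and blanks elsewhere.
If they agree, it takes one of $N^2$ states $(i,j)$, each of weight one; such a state has the symbol $i$ on site $0$ and on site $j\ge1$, and blanks elsewhere.
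Summing over the edges gives an Ising model with $e^{-2J}=N^{-1/2}$.
Work in a large box with plus boundary conditions.
The spontaneous magnetization $s_*$ tends to one as $N\to\infty$, and $G\ge(1+s_*^2)/2$ at all radii.

Choose $q_{\rm th}=1-2/(N+1)$, so that at most one site may change in each exterior cell.
Exterior vertices are then frozen.
For even $r$, the edges that connect them to the cavity are exterior cells.
If such an edge has the state $(i,j)$ in $X_1$, its allowed states in $X_2$ are $(i,j)$ and $(i)$.
If it has the state $(i)$, they are the $N$ states $(i,j)$ and the $N$ states $(i')$.
In both cases, unequal vertices outweigh equal ones by the factor $\sqrt N$.
Every boundary coupling is thus changed from $J$ to $-J$.

Let $\eta$ denote the exterior spins of $X_1$.
Given $\eta$, the interior spins of $X_1$ and $X_2$ are independent Ising models with boundary conditions $\eta$ and $-\eta$.
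Therefore $G_{\rm step}(r)=(1-\E\langle s_0\rangle_\eta^2)/2$, whereas $G(r+1)=(1+\E\langle s_0\rangle_\eta^2)/2$.
This is Eq.~(\ref{mirror}).

\begin{thebibliography}{99}
\bibitem{details} Here $\Phi_c=\sum_{x\in X_c}w(x,\cdot)$, in the reproducing-kernel Hilbert space of $w$. Apart from normalization, this overlap differs from that of Ref.~\cite{Y} in counting only pairs with both members in the cell. For mixtures, $x$ includes a species or diameter from a compact set, $dx$ includes a probability measure on that set, and $w$ must be strictly positive definite in the full variable $x$.
\end{thebibliography}

\end{document}
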